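\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\sfac}{\mathsf a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\textsc{Global Persistence and Delayed Transitions\\ in Scalar Field Cosmology}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Cotsakis has organised Friedmann--Robertson--Walker cosmologies with a scalar field, a fluid and curvature by five local bifurcation loci, and has proposed that a solution with varying slope changes regime when it crosses their pull-backs. For flat and open models we replace both statements by global theorems.
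For any number of fields, positive exponential terms and fluids, every solution converges to an equilibrium. Unless it is kinetic, the limit is selected by the longest timelike vector in the convex hull of the exponents. This proves the smallest-$\epsilon$ conjecture of Shiu, Tonioni and Tran for canonical fields and uncoupled fluids, and gives the rule that replaces it for coupled fluids.
For one field of slope $a$ we find all heteroclinic connections, and show that the flow is structurally stable exactly when the parameters avoid the five loci and $|a|<3$.
For a slowly varying slope of any size we prove convergence to a unique limiting history of kinetic, scalar, frozen and tracking epochs. Two of its transitions occur on pulled-back loci; the others depend on the past of the solution. For high monomial potentials, the order of epochs suggested by the pull-back is not the one that occurs.
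\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A cosmological model can be stable under changes of its initial data, and it can be stable under changes of its equations. Cotsakis~\cite{C} studies the second property, which he calls the Thom problem, for Friedmann--Robertson--Walker (FRW) universes with a scalar field, a fluid of index $\gamma$ and spatial curvature. His main theorem has two parts. For an exponential potential with slope $a=\sqrt{3/2}\,\lambda$, the local phase portraits change on the loci
\begin{equation}\label{eq:loci}
\Gamma_1:|a|=3,\quad \Gamma_2:a^2=3,\quad \Gamma_3:a^2=\tfrac92\gamma,\quad
\Gamma_4:\gamma=\tfrac23,\quad \Gamma_5:\gamma=2 .
\end{equation}
For a potential of varying slope, these loci are pulled back to the state space, and their crossings are read as changes of regime.

Each part leaves a question open. Centre manifold reductions cannot detect global bifurcations, so they do not show that the whole flow persists between the loci. Also, a change in the frozen phase portrait need not be followed by the solution. We answer the first question for $k\le0$, and the second in the limit of slowly varying slope, which is the limit most favourable to a frozen-slope description.

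Much is known about constant slopes. The equilibria and attractors for one field and one fluid were found in~\cite{CLW} and, with curvature, in~\cite{HCW}. Alho, Lim and Uggla~\cite{ALU} gave a complete global analysis of the flat, two-dimensional case. For several fields, equilibria were classified in~\cite{CNV}, and independent potentials were treated globally in~\cite{CH}. The closest general result is that of Shiu, Tonioni and Tran~\cite{STT1}. They bound $\epsilon=-d\ln H/d\ln\sfac$ by means of the convex hull of the slopes, and prove convergence for flat models without fluids under rank and sign conditions on the exponents. They later conjectured that the attractor is always the equilibrium of smallest $\epsilon$~\cite{STT2}, and stated the same expectation for coupled dark matter~\cite{STT3}. Our convergence theorem needs no condition on the slopes, and it includes fluids, couplings and negative curvature.

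For varying slopes, instantaneous equilibria are a familiar approximation~\cite{NNR,UL}, and overshooting followed by freezing is described in~\cite{SWZ}. Rigorous results such as those of~\cite{AHU,ABU} concern the asymptotic states of a fixed potential. We know of no earlier theorem that determines the whole sequence of epochs, with their durations, for a general slowly varying slope.

Several of our tools are borrowed. Treating exponents as Minkowski vectors is standard in cosmological billiards~\cite{IM}. Our Lyapunov function is of Volterra type~\cite{HS}; for one field and one fluid it is a multiple of the logarithm of the monotone functions in~\cite{ALU}. The argument that singles out one limit in a continuum of equilibria comes from chemical kinetics~\cite{HJ}. Delayed loss of stability is a known effect in slow--fast systems~\cite{DS}, and logarithmic variables like ours are used in adaptive dynamics~\cite{DJMP}.

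\paragraph{Reader's routes.}
Theorem~\ref{thm:main} and Table~\ref{tab:dash} give the conclusions. A reader interested only in varying slopes needs Section~\ref{sec:bg}, Lemma~\ref{lem:spec} and Sections~\ref{sec:drift}--\ref{sec:primer}.

\paragraph{Guide to the paper.}
Section~\ref{sec:bg} sets up the equations and Section~\ref{sec:main} states the results. Global convergence is proved in Section~\ref{sec:attr}, structural stability in Section~\ref{sec:ms}, and the limit law in Section~\ref{sec:drift}. Section~\ref{sec:primer} derives the transition rules and solves two examples. Section~\ref{sec:disc} records what is not covered, and Appendix~\ref{app} matches our notation to that of~\cite{C}.

\section{Background, variables, and limiting histories}\label{sec:bg}

\subsection{Exponential mixtures}

We set $8\pi G=1$ and consider expanding FRW models with scale factor $\sfac$, canonical fields $\phi\in\mathbb R^d$, and finitely many components
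\[
\rho_i=\rho_{i0}\,\sfac^{-2g_i}e^{-\lambda_i\cdot\phi},\qquad \rho_{i0}\ge0,\quad g_i<3 .
\]
The field equations are $3H^2=\frac12|\phi_t|^2+\sum\rho_i$ and $\phi_{tt}+3H\phi_t=\sum\lambda_i\rho_i$. A \emph{potential term} has $g_i=0$. An \emph{uncoupled fluid} has $\lambda_i=0$ and $g_i=\frac32\gamma_i>0$, and negative curvature is the uncoupled fluid with $g_i=1$. A \emph{coupled fluid} has both exponents nonzero. An uncoupled stiff fluid ($\gamma=2$) is also covered, because it obeys the same equations as the kinetic energy of one more free field.

Put $Y=\phi_t/(\sqrt6H)$, $\Omega_i=\rho_i/(3H^2)$ and $a_i=\sqrt{3/2}\,\lambda_i$. With a prime for $d/dN$, $N=\ln\sfac$, the equations become
\begin{equation}\label{eq:sys}
Y'=(\epsilon-3)Y+\sum a_i\Omega_i,\qquad \Omega_i'=2\nu_i\Omega_i,
\end{equation}
where
\[
\epsilon=3|Y|^2+\sum g_i\Omega_i,\qquad \nu_i=\epsilon-g_i-a_i\cdot Y .
\]
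The state space is the compact set $|Y|^2+\sum\Omega_i=1$, $\Omega_i\ge0$.

The \emph{support} $\{i:\Omega_i>0\}$ is constant along an orbit. The states whose support is contained in $I$ form the \emph{face} $I$. States with empty support are equilibria, called \emph{kinetic}. An equilibrium in the face $I$ is \emph{saturated in $I$} if $\nu_i\le0$ for all $i\in I$.

\subsection{One field}\label{sec:one}

The \emph{one-field class} has $d=1$, one potential term $\Omega_0=X^2$ of slope $a$, and $n\ge1$ uncoupled fluids. The system of~\cite{C} with $k\le0$ is the case $n=2$, $\{g_1,g_2\}=\{1,\frac32\gamma\}$. If the $g_i$ are distinct, an equilibrium contains at most one fluid, since $\Omega_i>0$ forces $\epsilon=g_i$. The equilibria are then
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc|c}
 &Y&X^2&\Omega_i&\epsilon&\nu_0&\text{range}\\ \hline
K_\pm&\pm1&0&0&3&3\mp a&\\
M_i&0&0&1&g_i&g_i&\\
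S&a/3&1-a^2/9&0&a^2/3&0&|a|<3\\
F_i&g_i/a&g_i(3-g_i)/a^2&1-3g_i/a^2&g_i&0&a^2>3g_i
\end{array}
\end{equation}
and $\nu_j=\epsilon-g_j$ for $j\ge1$. At the ends of their ranges, $S$ merges with $K_\pm$ and $F_i$ merges with $S$.

\subsection{Slowly varying slope}\label{sec:slow}

Let $v:\mathbb R\to[0,\infty)$ be locally Lipschitz, and $C^2$ where it is positive. For $0<\delta\le1$ we replace the exponential of the one-field class by
\begin{equation}\label{eq:V}
V=3v(x)^{2/\delta}=3e^{-2\Phi(x)/\delta},\qquad x=\delta\phi/\sqrt6,\qquad \Phi=-\ln v\in(-\infty,\infty].
\end{equation}
Its slope $-\sqrt{3/2}\,V_{,\phi}/V$ is $a(x)=d\Phi/dx$. The slope may be large and may change sign, and $V$ may have zeros. From now on a dot means $d/ds$, where $s=\delta N$.

Take $0<g_1<\dots<g_n<3$ and write $\rho_i=3\exp[-2(g_is+c_i^\delta)/\delta]$, with $c_i^\delta\to c_i$ as $\delta\to0$. Define $m_\delta$, $h_\delta$ and $z_\delta$ by
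\[
\sum_{i\ge1}\rho_i=3e^{-2m_\delta/\delta},\qquad H=e^{-h_\delta/\delta},\qquad Y=\tanh(z_\delta/\delta).
\]
Then $m_\delta$ tends uniformly to the concave polygon $m(s)=\min_i(g_is+c_i)$, whose right derivative we call $g(s)$. The derivative $g_\delta=\dot m_\delta$ lies in $[g_1,g_n]$, and tends to $g$ locally uniformly away from the corners of $m$.

\begin{definition}\label{def:hist}
For a Lipschitz pair $(x,z)$ on $[0,T]$, put
\[
r=m-\Phi(x),\qquad h=\min\{\Phi(x),m\}-|z| .
\]
The pair is a \emph{history} if the following rules hold for almost every $s$, with $a=a(x(s))$:
\begin{equation}\label{eq:law}
\begin{array}{lll}
\mathrm K\ \text{(kinetic)}& z\ne0:& \dot x=\sgn z,\quad \dot h=3;\\
\mathrm S\ \text{(scalar)}& z=0,\ r>0:& \dot x=a/3,\quad |a|\le3;\\
\mathrm M\ \text{(frozen)}& z=0,\ r<0:& \dot x=0;\\
\mathrm F\ \text{(tracking)}& z=0,\ r=0:& \dot x=g/a,\quad a^2\ge3g .
\end{array}
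\end{equation}
The \emph{selected equilibrium} $E(s)$ is respectively $K_{\sgn z}$, $S$, $M_i$ or $F_i$, taken at the slope $a(x(s))$ and with $g_i=g(s)$.
\end{definition}

Every history has $|\dot x|\le1$, and $\dot h$ equals $3$, $a^2/3$, $g$, $g$ almost everywhere in the four regimes. The variables $r$ and $z$ carry the memory of the solution: they record, on a logarithmic scale, how far the negligible components have been diluted.

\section{Main results}\label{sec:main}

Give $\mathbb R^{1+d}$ the Minkowski product $\ip{(b,a)}{(\tilde b,\tilde a)}=b\tilde b-a\cdot\tilde a$, and call $w$ \emph{timelike} if $\ip ww>0$. To each component we attach the vector
\[
w_i=(b_i,a_i),\qquad b_i=3-g_i>0 .
\]

\begin{theorem}[Summary]\label{thm:main}
For flat and open FRW models the following hold.
\begin{enumerate}
\item[\textbf{(G1)}] \textbf{Global convergence.} Every orbit of \eqref{eq:sys} converges to an equilibrium. If the convex hull of the $w_i$ present contains a timelike vector, its longest one fixes the limits of $Y$ and $\epsilon$. Otherwise the limit is kinetic.
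\item[\textbf{(G2)}] \textbf{Selection rule.} A non-kinetic limit maximises $(3-\epsilon)^2/(1-|Y|^2)$ among the non-kinetic equilibria in the face of the orbit. For potential terms and uncoupled fluids it also minimises $\epsilon$. For coupled fluids it need not.
\item[\textbf{(G3)}] \textbf{Global persistence.} In the one-field class, if the rates $a^2/3,g_1,\dots,g_n,3$ are distinct, then all nonconstant orbits are heteroclinic, and the order of the rates fixes the connection diagram. The flow in square-root variables is structurally stable if and only if the rates are distinct and $|a|<3$.
\item[\textbf{(G4)}] \textbf{Limit law.} Each initial value $(x_0,z_0)$ has exactly one history. As $\delta\to0$, solutions for the potential \eqref{eq:V} whose initial values tend to $(x_0,z_0)$ converge to it, and their Hubble-normalised state converges in $L^1(0,T)$ to $E(s)$.
\item[\textbf{(G5)}] \textbf{Transition rules.} The changes $\mathrm F\to\mathrm S$ and $\mathrm S\to\mathrm K$ occur on pulled-back loci. All other changes occur when $r$ or $z$ returns to zero, which can happen arbitrarily far from those loci.
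\end{enumerate}
\end{theorem}

For the system of~\cite{C} the rates in (G3) are $a^2/3$, $\frac32\gamma$, $1$ and $3$. Five coincidences among them are possible, and these are the five loci \eqref{eq:loci}.

\begin{table}[ht]
\centering\small
\caption{The results and their closest predecessors.}\label{tab:dash}
\begin{tabular}{p{0.15\textwidth}p{0.33\textwidth}p{0.29\textwidth}p{0.11\textwidth}}
\hline
\textbf{Question}&\textbf{Earlier work}&\textbf{This paper}&\textbf{Theorem}\\ \hline
Attractor&One field~\cite{HCW,ALU}; restricted slopes~\cite{CH,STT1}; conjecture~\cite{STT2}&All slopes, with fluids and couplings&\ref{thm:attr}\\[0.6ex]
Persistence&Local portraits~\cite{C}; global planar portraits~\cite{ALU}&Exact structural stability set, any number of fluids&\ref{thm:ms}\\[0.6ex]
Varying slope&Frozen-slope reading~\cite{C,NNR,UL}&Convergence to a unique history with memory&\ref{thm:limit}, \ref{thm:rules}\\ \hline
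\end{tabular}
\end{table}

\section{Exponential mixtures: the attractor and its transition set}\label{sec:attr}

Items (G1) and (G2) are contained in the next theorem.

\begin{theorem}[Global attractor]\label{thm:attr}
Consider an orbit of \eqref{eq:sys} with support $I\ne\emptyset$, and let $\mathcal C$ be the convex hull of $\{w_i:i\in I\}$.
\begin{enumerate}
\item[(i)] If $\mathcal C$ contains a timelike vector, then $\ip ww$ has a unique maximiser $w_*=(b_*,a_*)$ on $\mathcal C$. The orbit converges to an equilibrium that is saturated in $I$ and has
\[
Y=a_*/b_*,\qquad \epsilon=3-\ip{w_*}{w_*}/b_* .
\]
Among the non-kinetic equilibria of the face $I$, the saturated ones are exactly those that maximise $\Lambda=(3-\epsilon)^2/(1-|Y|^2)$.
\item[(ii)] If $\mathcal C$ contains no timelike vector, the orbit converges to a kinetic equilibrium.
\item[(iii)] In case (i), let $A=\{i\in I:\ip{w_i}{w_*}=\ip{w_*}{w_*}\}$. The limit is a hyperbolic sink of the face $I$ if and only if the $w_i$, $i\in A$, are linearly independent and $w_*$ lies in the relative interior of their convex hull.
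\item[(iv)] Suppose that $I$ contains only potential terms and uncoupled fluids. Let $\bar a$ be the point nearest the origin in the convex hull of the slopes of the potential terms, and let $\bar g$ be the least $g_i$ of the fluids. Then
\begin{equation}\label{eq:eps}
\lim_{N\to\infty}\epsilon=\min\{|\bar a|^2/3,\ \bar g,\ 3\},
\end{equation}
where undefined entries are omitted. No equilibrium of the face $I$ has a smaller $\epsilon$.
\end{enumerate}
\end{theorem}

\subsection*{Structure of this section}
We locate the saturated equilibria, attach a Lyapunov function to them, and deduce convergence. The spectrum and formula \eqref{eq:eps} come last.

\subsection{Minkowski form and saturated equilibria}

Put $u=(1,Y)$ and $B=\sum b_i\Omega_i=3-\epsilon$. Then \eqref{eq:sys} and the constraint read
\begin{equation}\label{eq:mink}
u'=\sum\Omega_iw_i-Bu,\qquad \nu_i=\ip{w_i}u-B,\qquad \sigma:=\ip uu=\sum\Omega_i .
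\end{equation}
We use the reversed Cauchy--Schwarz inequality: if $w$ is timelike, then $\ip w{\tilde w}^2\ge\ip ww\ip{\tilde w}{\tilde w}$, with equality only when $\tilde w$ is parallel to $w$.

\begin{lemma}\label{lem:max}
A timelike $w\in\mathcal C$ maximises $\ip ww$ on $\mathcal C$ if and only if $\ip{w_i}w\le\ip ww$ for all $i\in I$. Such a maximiser is unique.
\end{lemma}

\begin{proof}
Necessity follows by differentiating along the segment from $w$ to $w_i$. Conversely, suppose the inequalities hold and let $\tilde w\in\mathcal C$ be timelike. Both vectors have positive first component, so their Minkowski lengths satisfy $\|\tilde w\|\|w\|\le\ip{\tilde w}w\le\|w\|^2$. Equality throughout forces $\tilde w=w$.
\end{proof}

At a non-kinetic equilibrium $E$ of the face $I$, the vector $w_E=\sum\Omega_iw_i/\sigma=Bu/\sigma$ lies in $\mathcal C$, and
\[
\ip{w_E}{w_E}=\Lambda(E)>0,\qquad \ip{w_i}{w_E}-\ip{w_E}{w_E}=B\nu_i/\sigma .
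\]
By Lemma~\ref{lem:max}, $E$ is saturated in $I$ exactly when $w_E=w_*$.

Such equilibria exist in case (i). Put $u_*=(1,Y_*)=w_*/b_*$, $\sigma_*=\ip{u_*}{u_*}>0$ and $\kappa=\ip{w_*}{u_*}>0$. The numbers $d_i=\kappa-\ip{w_i}{u_*}$, $i\in I$, are nonnegative and vanish exactly on $A$. Define
\[
\mathcal P=\Bigl\{\Omega\ge0:\ \Omega_i=0\text{ for }i\notin A,\quad \sum\Omega_iw_i=\kappa u_*\Bigr\}.
\]
If $w_*=\sum t_iw_i$ is a convex combination, then $\sum t_id_i=0$, so $\sigma_*t\in\mathcal P$. For any $\Omega\in\mathcal P$, pairing with $u_*$ gives $\sum\Omega_i=\sigma_*$, and the first component gives $B=\kappa$. Hence $(Y_*,\Omega)$ is a saturated equilibrium. This proves the last sentence of (i).

\subsection{The Lyapunov function}

Since $\mathcal P$ is convex, we can choose $\Omega^*\in\mathcal P$ whose support $J$ contains the support of every point of $\mathcal P$. Let
\begin{equation}\label{eq:L}
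L=\sum_{j\in J}\Omega_j^*\ln\Omega_j-2\sigma_*\ln D,\qquad D=\ip{u_*}u\ge1-|Y_*|>0 .
\end{equation}
From \eqref{eq:mink},
\[
\sum\Omega_j^*\nu_j=\kappa D-\sigma_*B,\qquad D'=\kappa\sigma-\sum d_i\Omega_i-BD .
\]
The terms in $B$ cancel in $L'$, which leaves
\begin{equation}\label{eq:Lprime}
L'=\frac2D\Bigl[\kappa\bigl(\ip{u_*}u^2-\ip{u_*}{u_*}\ip uu\bigr)+\sigma_*\sum d_i\Omega_i\Bigr]\ge0 .
\end{equation}
Equality holds only if $u=u_*$ and $\Omega_i=0$ for all $i\notin A$.

\begin{proof}[Proof of Theorem~\ref{thm:attr}(i)]
Since $L$ does not decrease and $\Omega_j\le1$, the fractions $\Omega_j$, $j\in J$, stay bounded away from zero. So $L$ is finite and constant on the $\omega$-limit set. By \eqref{eq:Lprime}, on that set $u=u_*$ and the support lies in $A$. The set is invariant, so there $u'=0$, that is, $\sum\Omega_iw_i=Bu_*$. Pairing with $u_*$ gives $B=\kappa$. Thus all limit points lie in $\mathcal P$ and have support exactly $J$.

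It remains to show that there is only one limit point. For $j\in J$ we have $\nu_j=\ip{w_j}{u-Bu_*/\kappa}$. Hence the vector $(\ln\Omega_j)_{j\in J}$ moves parallel to the linear subspace $\{(\ip{w_j}\xi)_{j\in J}:\xi\in\mathbb R^{1+d}\}$. Two limit points $\Omega,\tilde\Omega$ therefore satisfy, for some $\xi$,
\[
\sum_{j\in J}(\Omega_j-\tilde\Omega_j)(\ln\Omega_j-\ln\tilde\Omega_j)
=\Bigl\langle\sum_{j\in J}(\Omega_j-\tilde\Omega_j)w_j,\ \xi\Bigr\rangle=0 .
\]
Every term on the left is nonnegative, so $\Omega=\tilde\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attr}(ii)]
Separate $\mathcal C$ from the open future light cone by a hyperplane. The closed cone is self-dual, so we obtain $\ell=(1,e)$ with $|e|\le1$ and $\ip\ell{w_i}\le0$ for $i\in I$. By \eqref{eq:mink}, the nonnegative function $(1-e\cdot Y)\exp\int_0^NB$ does not increase. If $\int_0^\infty B=\infty$, then $e\cdot Y\to1$, so $|e|=1$ and $Y\to e$. Otherwise all $\Omega_i$ are integrable, and so is $Y'$. Then $Y$ converges, and the integrable function $1-|Y|^2$ has limit zero.
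\end{proof}

\subsection{The spectrum}

\begin{lemma}\label{lem:spec}
At a non-kinetic equilibrium with support $J$, the spectrum consists of the numbers $2\nu_i$ for $i\notin J$, of zero with multiplicity $|J|-\operatorname{rank}\{w_j\}_{j\in J}$, and of eigenvalues with negative real part.
\end{lemma}

\begin{proof}
The linearised equations for $i\notin J$ decouple and give the eigenvalues $2\nu_i$. Inside the face $J$, let $y,\omega_j,\beta$ be the variations of $u,\Omega_j,B$. The first component of $y$ is zero, $\sum\omega_j=2\ip uy$, and
\[
y'=\sum\omega_jw_j-\beta u-By,\qquad \omega_j'=2\Omega_j(\ip{w_j}y-\beta).
\]
Let $\perp$ denote projection onto $u^\perp$, where $-\ip\cdot\cdot$ is a Euclidean product, and put $p=\sum\omega_jw_j^\perp$. At the equilibrium $\sum\Omega_jw_j^\perp=0$, and $\ip{w_j}u=B$ for all $j\in J$. Therefore
\begin{equation}\label{eq:osc}
(y^\perp)'=p-By^\perp,\qquad p'=-\mathsf Ay^\perp,\qquad
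\mathsf A\xi=-2\sum\Omega_j\ip{w_j^\perp}\xi\,w_j^\perp .
\end{equation}
The operator $\mathsf A$ is symmetric and nonnegative, and $p$ lies in its range. On $u^\perp\times\operatorname{ran}\mathsf A$, each eigenvalue $\mu$ of \eqref{eq:osc} either equals $-B$ or solves $\mu^2+B\mu+\alpha=0$ with $\alpha>0$. So $\operatorname{Re}\mu<0$.

If $y^\perp=0$ and $p=0$, then $y=0$, hence $\sum\omega_j=0$, hence $\sum\omega_jw_j=0$. Conversely, every linear relation among the $w_j$ gives such a tangent vector. The kernel of $(y,\omega)\mapsto(y^\perp,p)$ thus has dimension $|J|-\operatorname{rank}\{w_j\}$. The linearisation vanishes on this kernel, and on the quotient it is a restriction of \eqref{eq:osc}.
\end{proof}

At the limit in (i) we have $\nu_i=-d_i$. By Lemma~\ref{lem:spec}, it is a hyperbolic sink exactly when its support is all of $A$ and these vectors are independent. This is (iii).

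\subsection{The smallest-\texorpdfstring{$\epsilon$}{epsilon} rule}

\begin{proof}[Proof of Theorem~\ref{thm:attr}(iv)]
If there is no potential term, the equilibrium dominated by a fluid of rate $\bar g$ is saturated. If there is no fluid and $|\bar a|\ge3$, case (ii) applies.

In the other cases write $\bar a=\sum t_ia_i$ as a convex combination. Every potential term has $a_i\cdot\bar a\ge|\bar a|^2$, with equality when $t_i>0$. From \eqref{eq:table} at slope $|\bar a|$, take the point $F$ of rate $\bar g$ if $|\bar a|^2>3\bar g$, and the point $S$ otherwise. Direct $Y$ along $\bar a$ and give the potential terms the fractions $t_iX^2$. This is an equilibrium of \eqref{eq:sys}. It is saturated, because $a_i\cdot Y\ge\epsilon$ for potential terms and $g_i\ge\epsilon$ for fluids. All saturated non-kinetic equilibria have the same $\epsilon$, so \eqref{eq:eps} follows.

Finally, an equilibrium with nonempty support $J\subset I$ is itself an orbit. Its $\epsilon$ is given by \eqref{eq:eps} for $J$, and removing components cannot lower that minimum. Kinetic equilibria have $\epsilon=3$.
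\end{proof}

\begin{remark}[Coupled fluids]
Take $d=1$, a potential term with $a_0=\frac72$, and dust ($g_1=\frac32$) with $a_1=\frac12$. This is a coupled quintessence model~\cite{Am}. The equilibrium $(Y,\Omega_0,\Omega_1)=(\frac12,\frac1{12},\frac23)$ has full support, so it attracts every interior orbit, and it has $\epsilon=\frac74$. The equilibrium $(\frac13,0,\frac89)$ has the smaller value $\epsilon=\frac53$. So the smallest-$\epsilon$ rule does not extend to arbitrary couplings. The values of $\Lambda$ are $\frac{25}{12}$ and $2$, in agreement with (i).
\end{remark}

\section{The one-field class: global persistence}\label{sec:ms}

We now prove (G3). Put $Z_0=X$ and $Z_i^2=\Omega_i$, and allow $0<g_i\le3$. The one-field class becomes the polynomial flow
\begin{equation}\label{eq:sphere}
Y'=(\epsilon-3)Y+aZ_0^2,\qquad Z_i'=\nu_iZ_i\quad(0\le i\le n)
\end{equation}
on the unit sphere $\mathbb S^{n+1}$. The sphere is tiled by mirror images of the physical region $Z_i\ge0$, and we give mirror images the same name. By the symmetry $(a,Y)\mapsto(-a,-Y)$ we may assume $a\ge0$.

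For an equilibrium $E$, let $\mathcal U(E)=\{i:\nu_i(E)>0\}$. For a nonempty support $I$, let $i$ be its fluid of least rate, if it has a fluid. Define $E_I=M_i$ if $0\notin I$, and $E_I=F_i$ if $0\in I$ and $a^2>3g_i$. In the remaining cases let $E_I=S$ if $a<3$, and $E_I=K_+$ if $a>3$.

\begin{theorem}[Connections and structural stability]\label{thm:ms}
Call the parameters \emph{regular} if $a^2/3,g_1,\dots,g_n,3$ are pairwise distinct.
\begin{enumerate}
\item[(i)] All equilibria of \eqref{eq:sphere} are hyperbolic if and only if the parameters are regular.
\item[(ii)] For regular parameters, the only chain recurrent points are the equilibria, and every other orbit is heteroclinic. An equilibrium $E$ with support $J$ connects exactly to the points $E_{J\cup R}$ with $\emptyset\ne R\subset\mathcal U(E)$. This diagram depends only on the order of the rates.
\item[(iii)] The flow \eqref{eq:sphere} is $C^1$ structurally stable if and only if the parameters are regular and $|a|<3$.
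\end{enumerate}
\end{theorem}

\subsection*{Structure of this section}
We find the connections, exclude recurrence, and then test transversality. Three published facts about flows on closed manifolds are used.
\begin{itemize}
\item If the nonwandering set consists of finitely many hyperbolic equilibria whose stable and unstable manifolds meet transversally, the flow is structurally stable~\cite{PS}.
\item In a $C^1$ structurally stable flow, all equilibria are hyperbolic and their stable and unstable manifolds meet transversally~\cite{Ha}.
\item The flow restricted to an $\alpha$-limit set, or to a component of the chain recurrent set, has no nonempty proper attractor. The chain recurrent set contains the nonwandering set~\cite{Co}.
\end{itemize}

\subsection{Equilibria and connections}

For regular parameters, \eqref{eq:table} shows that $\nu_i\ne0$ off the support of each equilibrium. At $K_\pm$ these numbers are all the eigenvalues. At the other equilibria the vectors of the support are independent, so Lemma~\ref{lem:spec} makes each of them a hyperbolic sink of its own face. Conversely, there is a zero eigenvalue at $K_+$ if $a=3$ or $g_i=3$, at $M_i$ if $g_i=g_j$, and at $S$ if $a^2=3g_i<9$. This proves (i).

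Let the parameters be regular. By Theorem~\ref{thm:attr} and \eqref{eq:table}, every orbit with support $I$ tends to $E_I$. In the one kinetic case, $I=\{0\}$ and $a>3$, this is read from $Y'=(1-Y^2)(a-3Y)$.

Let $E$ have support $J$, and let $R\subset\mathcal U(E)$. Inside the face $J\cup R$, the local unstable manifold of $E$ is a graph over the coordinates $Z_i$, $i\in R$. So it contains orbits with support exactly $J\cup R$. For $R=\mathcal U(E)$ it is the whole local unstable manifold, by dimension. Every nonconstant orbit in $W^u(E)$ therefore has support $J\cup R$ for some nonempty $R\subset\mathcal U(E)$. This gives the list in (ii).

\subsection{Absence of recurrence}

Extend $\Lambda$ by $\Lambda(K_-)=-1$ and $\Lambda(K_+)=0$. It increases strictly along every connection. Indeed, the initial equilibrium is not saturated in the support of the orbit, so Theorem~\ref{thm:attr}(i) applies if the final one is non-kinetic. The only other connection is $K_-\to K_+$.

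Let $C$ be an $\alpha$-limit set or a component of the chain recurrent set. It contains equilibria, since all orbits converge. Choose $E\in C$ with the largest $\Lambda$. Then $C\cap W^u(E)=\{E\}$. Take any small closed ball about $E$. If points of $C$ arbitrarily near $E$ left the ball, their first exit points would accumulate at a point of $C$ whose backward orbit stays in the ball. That point would lie in $W^u(E)\setminus\{E\}$, which is impossible. So all points of $C$ near $E$ stay in the ball, and by hyperbolicity they converge to $E$. Thus $E$ is an attractor in $C$, and $C=\{E\}$. This completes (ii).

\subsection{Transversality}

Let $a<3$, and take an orbit with support $I$ from $E_-$ to $E_+$. The manifold $W^s(E_+)$ is open in the subsphere $\{Z_j=0:j\in\mathcal U(E_+)\}$. It is therefore enough to show that $\partial/\partial Z_j$ is tangent to $W^u(E_-)$ along the orbit for each $j\in\mathcal U(E_+)$.

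Since $Z_j=0$ on the orbit, this direction is invariant under the linearised flow, with growth rate $\nu_j$. If $\nu_j(E_-)>0$, it decays exponentially as $N\to-\infty$, and so it is tangent to $W^u(E_-)$. For $j\ge1$, Theorem~\ref{thm:attr}(iv) gives
\[
\nu_j(E_-)=\epsilon(E_-)-g_j\ge\epsilon(E_+)-g_j>0 .
\]
For $j=0$ we have $0\notin I$, so $E_-$ is $K_\pm$ or some $M_i$. Then $\nu_0(E_-)$ is $3\mp a$ or $g_i$, which is positive. All intersections are thus transverse, and the flow is structurally stable.

If $a>3$, then $W^u(K_+)$ and $W^s(M_1)$ both lie in $\{Z_0=0\}$, and they meet by (ii). This intersection is not transverse. Together with (i), this proves (iii). \qed

\begin{remark}
The analysis in~\cite[\S6.2]{C} leaves room for further degeneracies of the curvature-scaling point on a residual parameter curve. Part (i) shows that there are none for $k\le0$. Part (iii) shows that persistence under arbitrary perturbations fails on the whole steep region $|a|>3$, although all local portraits persist there off the loci.
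\end{remark}

\section{Drifting slope: the limit law}\label{sec:drift}

We return to the setting of Section~\ref{sec:slow} and prove (G4).

\begin{theorem}[Limit law]\label{thm:limit}
For every $T>0$ and $(x_0,z_0)\in\mathbb R^2$ there is exactly one history on $[0,T]$ with this initial value. Take any solutions of the field equations with $(x_\delta,z_\delta)(0)\to(x_0,z_0)$ as $\delta\to0$. Then:
\begin{enumerate}
\item[(i)] $(x_\delta,z_\delta,h_\delta)\to(x,z,h)$ uniformly on $[0,T]$.
\item[(ii)] The state $(Y,X^2,\Omega_1,\dots,\Omega_n)$ tends to $E(s)$ in $L^1(0,T)$.
\item[(iii)] The convergence in (ii) is locally uniform on each open interval that lies in one regime and contains no corner of $m$, provided that $|a|<3$ there in regime $\mathrm S$, and $a^2>3g$ in regime $\mathrm F$.
\end{enumerate}
\end{theorem}

\subsection*{Structure of this section}
We first prove that histories are unique. We then show that every limit of solutions is a history, which gives existence and (i). The last two subsections recover the Hubble-normalised variables.

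\subsection{Uniqueness}\label{sec:uniq}

We use repeatedly that a Lipschitz function $f\ge0$ with $f(s_0)=0$ vanishes for $s\ge s_0$ if $\dot f\le0$ almost everywhere on $\{f>0\}$. For example, where $z\ne0$ the rules give $d|z|/ds\le\max\{|a|,g\}-3$. Hence
\begin{equation}\label{eq:noK}
z(s_0)=0\ \text{ and }\ |a(x(s_0))|<3\quad\Longrightarrow\quad z=0\ \text{ just after }s_0 .
\end{equation}

Suppose that two histories agree at $s_0<T$. It suffices to show that they agree on a short interval after $s_0$, on which we may take $g$ constant. We distinguish five cases by the values at $s_0$.

\emph{(a) $z\ne0$.} Both $x$ and $h$ are prescribed affine functions, and they determine $z$.

\emph{(b) $z=0$, $r<0$.} Here $|z|=m-h$ has derivative $g-3<0$ where it is positive. So $z=0$ and $x$ is constant.

\emph{(c) $z=0$, and either $r>0$ or $r=a=0$.} In the second alternative $\dot r\ge g-|a|>0$, so in both we have $r>0$ just after $s_0$. The rules K and S then give $\dot z=a(x)-3\dot x$. Put $y=3x+z$, so that $\dot y=a(x)$, and let $\Delta$ denote the difference between the two histories. Since $|\dot x|\le1$, with $\dot x=\sgn z$ for $z\ne0$, we have $\Delta z\,\Delta\dot x\ge0$. Hence
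\[
\tfrac12\tfrac d{ds}\bigl[(\Delta y)^2+(\Delta z)^2\bigr]\le(\Delta y+\Delta z)\,\Delta a\le C\bigl[(\Delta y)^2+(\Delta z)^2\bigr],
\]
and Gronwall's inequality applies.

\emph{(d) $z=r=0$, $a^2>3g$.} The function $m-h\ge0$ is positive only in K and S. There its derivative is $g-3$ or $g-a^2/3$, and both are negative. So $h=m$, which means $z=0$ and $r\le0$. Where $r<0$ we have $\dot r=g>0$, so $r=0$. The history thus stays in F, and $\Phi(x)=m$ determines $x$.

\emph{(e) $z=r=0$, $0<a^2\le3g$.} By \eqref{eq:noK}, $z=0$. Then $\dot x=\vartheta a/3$, where $\vartheta=1$ for $r>0$, $\vartheta=0$ for $r<0$, and $\vartheta=3g/a^2\le1$ for $r=0$. By reflection we may assume $a>0$. If $x>\tilde x$, then $r<\tilde r$, so $\vartheta\le\tilde\vartheta$. It follows that $3\Delta\dot x\le\tilde\vartheta\,\Delta a\le C\Delta x$. The same holds with the histories exchanged, and Gronwall's inequality applies again.

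\subsection{Passage to the limit}

Let $r_\delta=m_\delta-\Phi(x_\delta)$ and $\theta=(1+e^{-2r_\delta/\delta})^{-1}$. Then $X^2=\theta(1-Y^2)$, and the total fluid fraction is $\Omega=(1-\theta)(1-Y^2)$. The equation $Y'=(\epsilon-3)Y+aX^2$ holds for any potential, and it gives exactly
\begin{equation}\label{eq:exact}
\dot x_\delta=Y,\qquad
\dot z_\delta=\theta a(x_\delta)-\bigl[3-(1-\theta)g_\delta\bigr]Y,\qquad
\dot h_\delta=\epsilon=3Y^2+g_\delta\Omega .
\end{equation}
The Friedmann equation gives $h_\delta=\min\{\Phi(x_\delta),m_\delta\}-|z_\delta|+O(\delta)$.

Since $|Y|<1$, the functions $x_\delta$ stay in a fixed compact set. Moreover $|a|=|dv/dx|\,e^{m_\delta-r_\delta}$ and $\theta\le\min\{1,e^{2r_\delta/\delta}\}$, so
\begin{equation}\label{eq:force}
|\theta a|\le C\min\{1,e^{(2/\delta-1)r_\delta}\}.
\end{equation}
In particular $\theta a$ extends continuously by $0$ to the zeros of $v$. Solutions therefore exist on $[0,T]$, and $x_\delta,z_\delta,h_\delta$ are uniformly Lipschitz. Along a subsequence they converge uniformly to some $x,z,h$, and their derivatives converge weak-$*$ in $L^\infty$. Also $e^{r_\delta}\to e^r$ uniformly, and $h=\min\{\Phi(x),m\}-|z|$.

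We check the rules \eqref{eq:law}. Where $z\ne0$ we have $Y\to\sgn z$ and $\epsilon\to3$, which is K. Where $r>0$ we have $\theta\to1$, so $\dot z=a-3\dot x$. Where $r<0$ we have $\theta\to0$ and, by \eqref{eq:force}, $\theta a\to0$, so $\dot z=-(3-g)\dot x$. Since $\dot z=0$ almost everywhere on $\{z=0\}$, and $|\dot x|\le1$, the rules S and M follow.

On $\{z=r=0\}$ we have $\dot r=0$ and $\dot h=g$ almost everywhere, so $a\dot x=g$. For any measurable set $G$, weak convergence gives
\begin{equation}\label{eq:defect}
\int_G\bigl[3(Y-\dot x)^2+g_\delta\Omega\bigr]
=\int_G\bigl[\epsilon-6Y\dot x+3\dot x^2\bigr]\longrightarrow\int_G\bigl[\dot h-3\dot x^2\bigr].
\end{equation}
Thus $\dot h\ge3\dot x^2$ almost everywhere. On $\{z=r=0\}$ this says $a^2\ge3g$, which completes F. The limit is a history, and by uniqueness the whole family converges. This proves existence and (i).

\subsection{Convergence of the fractions}

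Away from the corners of $m$, the ratio $\Omega_i/\Omega$ tends to $1$ for the fluid with $g_i=g$. By the constraint, it is enough to identify the limits of $Y$ and of either $\Omega$ or $X^2$.

In K, in S, and in the part of F where $a^2=3g$, we have $\dot h=3\dot x^2$. There \eqref{eq:defect} gives $Y\to\dot x$ and $\Omega\to0$ in $L^1$. In M we have $\theta\to0$, so $X\to0$ and $\epsilon=g+(3-g)Y^2+o(1)$ almost everywhere. Since $\epsilon$ tends weakly to $g$ there, $Y\to0$ in $L^2$.

There remains the part of F where $a^2>3g$. By case (d), each of its points $s<T$ is the left end of an interval contained in it. Up to a null set, it is thus a countable union of compact intervals free of corners. The fractions are bounded, so we may work on one such interval. Put
\[
Y_*=g/a(x)=\dot x,\qquad D=1-Y_*Y,\qquad Q=\delta\dot Y=(\epsilon-3)Y+a(x_\delta)X^2 .
\]
The function $Y_*$ is Lipschitz and $Y_*^2<g/3$, so $D$ is bounded away from zero. Using $3-\epsilon=g_\delta X^2+(3-g_\delta)(1-Y^2)$, we find, uniformly on the interval,
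\[
\delta\frac d{ds}\ln D=\epsilon-3+(3-g)\frac{1-Y^2}D+o(1).
\]
The left side is bounded and tends weakly to $0$, while $\epsilon$ tends weakly to $g$. Hence $(1-Y^2)/D$ tends weakly to $1$. Also $D$ tends weakly to $1-Y_*^2$. The identity
\[
\frac{(Y-Y_*)^2}D=D-(1-Y_*^2)\frac{1-Y^2}D
\]
now shows that $Y\to Y_*$ in $L^2$.

Next, $Q$ is a polynomial in $Y$, $X^2$, the $\Omega_i$ and $a(x_\delta)$, all of which have bounded $N$-derivatives. So $\delta\dot Q$ is bounded, and integration by parts gives
\[
\int Q^2=\int Q\,\delta(\dot Y-\dot Y_*)+O(\delta)=-\int\delta\dot Q\,(Y-Y_*)+O(\delta)\longrightarrow0 .
\]
But $Q=(a-gY)X^2-(3-g)(1-Y^2)Y+o(1)$, and $a-gY_*=a(1-Y_*^2)\ne0$. Therefore $X^2\to g(3-g)/a^2$ in $L^2$, as in \eqref{eq:table}. This proves (ii).

\subsection{Uniform convergence inside an epoch}

In K, statement (iii) follows from (i). Otherwise put $\xi=z_\delta/\delta$ in S and M, and $\xi=(r_\delta,z_\delta)/\delta$ in F. By \eqref{eq:exact} and $\dot r_\delta=g_\delta-aY$, on compact subintervals we have uniformly
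\[
\delta\dot\xi=f(\xi,s)+o(1).
\]
Here $f(\cdot,s)$ is the constant-slope system on the face of $E(s)$, written in these coordinates. By Lemma~\ref{lem:spec}, $E(s)$ is a hyperbolic sink $\xi_*(s)$ of it.

Let $\mathsf J(s)$ be the Jacobian at $\xi_*(s)$, and let $\mathsf P(s)>0$ solve $\mathsf J^{\mathsf T}\mathsf P+\mathsf P\mathsf J=-\mathrm{Id}$. Both $\xi_*$ and $\mathsf P$ are Lipschitz. So $q=(\xi-\xi_*)^{\mathsf T}\mathsf P(\xi-\xi_*)$ satisfies $\delta\dot q\le-cq+o(1)$ whenever $q\le q_0$, where $c,q_0>0$ do not depend on $\delta$. By (ii), every subinterval contains times $s_\delta$ with $q(s_\delta)\to0$. From those times on, $q$ is uniformly $o(1)$. The ratios $\Omega_i/\Omega$ converge locally uniformly, and so does $\theta$ in S and M. This proves (iii). \qed

\section{A primer of delayed transitions}\label{sec:primer}

We can now decide which pulled-back loci mark a change of regime. The next theorem and the example after it give (G5).

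\begin{theorem}[Transition rules]\label{thm:rules}
Suppose that a history is in one regime on $(s_1,s_2)$ and in another just after $s_2$, the two signs of $z$ being counted separately.
\begin{enumerate}
\item[(i)] Regime $\mathrm F$ can pass only to $\mathrm S$, and then $a^2=3g$ at $s_2$.
\item[(ii)] Regime $\mathrm S$ can pass only to $\mathrm K$ or $\mathrm F$. In the first case $|a|=3$ at $s_2$. In the second,
\begin{equation}\label{eq:delay}
\int_{s_1}^{s_2}\bigl(\tfrac13a^2-g\bigr)\,ds=r(s_1).
\end{equation}
\item[(iii)] Regime $\mathrm M$ has constant $x$, and it ends when $m(s_2)=\Phi(x(s_1))$.
\item[(iv)] Regime $\mathrm K$ ends when $\min\{\Phi(x(s_2)),m(s_2)\}=h(s_1)+3(s_2-s_1)$.
\end{enumerate}
Crossing $a^2=3g$ while in $\mathrm S$, crossing $|a|=3$ while in $\mathrm F$, and crossing any locus while in $\mathrm K$ do not change the regime.
\end{theorem}

\begin{proof}
Regime K cannot start where $h=m$, since $h\le m$ and $3>g$. Regime M cannot start where $r\ge0$, since $r$ increases in M. At the end of F we have $a^2\ge3g$, because $g$ does not increase, and case (d) of Section~\ref{sec:uniq} excludes strict inequality. This proves (i).

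At the end of S we have $|a|\le3$, and \eqref{eq:noK} excludes K unless $|a|=3$. In S we have $\dot r=g-a^2/3$, and F requires $r(s_2)=0$, which is \eqref{eq:delay}. Statements (iii) and (iv) say that $r(s_2)=0$ and $z(s_2)=0$ respectively. The last sentence follows from \eqref{eq:noK}, case (d), and the continuity of $r$ and $z$.
\end{proof}

Equation \eqref{eq:delay} says that a fluid diluted during scalar domination must first make up its whole deficit. Until it does, the solution stays near $S$, even where $S$ is a saddle of the frozen system.

\subsection{Monomial potentials}

For $v=|x|$ we have $V\propto|\phi|^{2/\delta}$ and $a=-1/x$. The bounded slope $\zeta=\arctan\lambda$ obeys
\[
\zeta'=\delta\,\tfrac{\sqrt6}2\,Y\sin^2\zeta ,
\]
so $\delta=1$ is the massive system of~\cite{C}. A field rolling down from large values crosses $a^2=3g$ before $|a|=3$. The reading in~\cite[\S10.3]{C} therefore suggests the order $\mathrm S\to\mathrm F\to\mathrm K$.

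\begin{theorem}[Monomial histories]\label{thm:mono}
Fix Hubble-normalised initial data, independent of $\delta$, with $X>0$, all $\Omega_i>0$, and slope $0<\lambda_0^2<3\gamma$. Here $\gamma=\frac23g$ is the least barotropic index present. Put
\[
\chi=6/\lambda_0^2,\qquad r_K=\tfrac14\bigl[\gamma(\chi-1)-2\ln\chi\bigr].
\]
\begin{enumerate}
\item[(i)] If $r_K\le0$, the history is $\mathrm S\to\mathrm F$. Tracking begins strictly after the crossing of $a^2=3g$, and it never ends.
\item[(ii)] If $r_K>0$, the history stays in $\mathrm S$ until $|a|=3$. A kinetic epoch of length $r_K/(3-g)$ in $s$ follows. Unless it ends at $x=0$, where the field stays frozen, the history is $\mathrm S\to\mathrm K\to\mathrm M\to\mathrm F$, with $\mathrm M$ possibly of zero length. Tracking then begins at a slope
\[
|a|\ge3\exp\bigl[3r_K/(3-g)\bigr].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The data give $z_0=0$ and $m=gs+\Phi(x_0)$, and we may take $x_0=\sqrt\chi/3>0$. By uniqueness it is enough to exhibit a history. Regime S gives
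\[
x^2=x_0^2-\tfrac23s,\qquad r=gs+\ln(x/x_0).
\]
This $r$ is strictly concave, starts from $0$, and increases until $a^2=3g$. The slope would reach $|a|=3$ at $s_K=(\chi-1)/6$, where $r=r_K$.

If $r_K\le0$, then $r$ returns to zero at a time when $3g<a^2\le9$. Continue in F, with $x=e^{-m}$. Then $|a|$ increases, so F remains admissible.

If $r_K>0$, continue from $s_K$ with $h=\ln3+3(s-s_K)$. Let $x$ move at unit speed, initially towards $0$, and reflect it at the walls $|x|=e^{-h}$. For $s>s_K$ the walls move with speed less than one, so $x$ leaves a wall after each contact, and there are finitely many contacts in bounded time. Setting $z=\dot x\,(\min\{\Phi(x),m\}-h)$ gives a Lipschitz function that satisfies rule K. The gap $m-h$ falls from $r_K$ at the rate $3-g$. When it vanishes, $|x|\le e^{-h}=\frac13\exp[-3r_K/(3-g)]$. Continue in M until $m=\Phi(x)$, and then in F.
\end{proof}

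In neither case does the order $\mathrm S\to\mathrm F\to\mathrm K$ occur. For dust, every start with $\lambda_0^2\le\frac32$ falls under (ii), since $\chi-1>2\ln\chi$ for $\chi\ge4$. Such a history crosses the whole band $3<\lambda^2<6$ without tracking. As $\lambda_0\to0$, the slope at which tracking begins tends to infinity.

\subsection{Periodic slopes}

Let $a(x)$ be periodic with $0<a<3$. Take one fluid, $z_0=0$ and $r(0)\ge0$. By \eqref{eq:noK}, and because $r$ increases in M, the history uses only S and F. Hence $\dot x$ is bounded below by a positive constant. In S we have $dr/dx=3g/a-a$, while in F we have $dr/dx=0\ge3g/a-a$.

If $3g/a-a$ has positive mean, then $r\to\infty$, so tracking stops for good, however often $\Gamma_3$ is crossed. If the mean is negative, the total time spent in F is infinite, since otherwise $r$ would become negative. The threshold that replaces $\Gamma_3$ is therefore
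\[
\frac{\int a\,dx}{\int a^{-1}dx}=\frac92\gamma ,
\]
with both integrals taken over one period. It depends on the whole slope profile, and it reduces to $\Gamma_3$ when $a$ is constant.

\section{Discussion}\label{sec:disc}

For constant slopes, the single function \eqref{eq:L} determines the late-time state of every mixture with a non-kinetic attractor, including the degenerate ones. In the one-field class, the five loci of~\cite{C} are coincidences of dilution rates, and no connection is created or destroyed between them.

For varying slopes, the frozen system lists the possible regimes but does not determine which one is occupied. The two further variables $r$ and $z$ supply this information. With them the limiting evolution is deterministic, and it needs no genericity assumption on the potential or on the crossings.

\paragraph{Limitations and extensions.}
We have assumed $k\le0$ and nonnegative potential terms. The first restriction is needed for the completeness of the five loci, because closed models have a further saddle-connection bifurcation at $\lambda^2=\frac23$~\cite{CG}. The conjecture of~\cite{STT2} also covers axions with field-dependent kinetic terms, and we do not treat those. The equivalences given by Theorem~\ref{thm:ms}(iii) are homeomorphisms of the sphere, and we do not claim that they preserve each face. Theorem~\ref{thm:limit} concerns $\delta\to0$ on intervals $N\le T/\delta$ and gives no rate of convergence. It shows that the pull-back rule fails as a slow-drift principle, but it gives no error bound for the quadratic potential, where $\delta=1$.

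\appendix
\section{Glossary and correspondences}\label{app}

\begin{description}
\item[\texttt{variables}.] Our $X^2$ and $Y^2$ are the potential and kinetic fractions, as in Sections 4--7 of~\cite{C}. Writing the potential as $e^{\lambda\phi}$ instead of $e^{-\lambda\phi}$ amounts to the reflection $\phi\mapsto-\phi$.
\item[\texttt{equilibria}.] The points $M$ and $F$ of~\cite{C} are our $M_i$ and $F_i$ with $g_i=\frac32\gamma$. The points $C$ and $P_k$ are our $M_i$ and $F_i$ with $g_i=1$.
\item[\texttt{pulled-back loci}.] The condition $a(x)^2=3g$ is the pull-back of $\Gamma_3$ when the fluid dominates the curvature, and of $\Gamma_2$ in the opposite case. The condition $|a(x)|=3$ is the pull-back of $\Gamma_1$.
\end{description}

\end{document}
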